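\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\providecommand{\keywords}[1]{{\it Keywords: } #1}
\providecommand{\ams}[1]{{\it AMS Classification: } #1}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\bar}[1]{\overline{#1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Sharp lower bounds for the spectral gaps\\ of a graph and its complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Let $\lambda(G)$ be the spectral gap of the random walk on a graph $G$ of order $n$, that is, its second smallest normalized Laplacian eigenvalue. Kim and Madras asked for the smallest $p$ such that $\lambda(G)+\lambda(\bar G)=\Omega(n^{-p})$ whenever $G$ and its complement $\bar G$ are connected. We show that $p=\frac34$, and that the minimum of the sum is $(2^{9/4}+o(1))n^{-3/4}$. We also prove that $\max\{\lambda(G),\lambda(\bar G)\}\geq \frac{2}{n-1}$ for every graph of order $n\geq10$, and we determine the case of equality. This was conjectured for $n\geq 5$ by Faught, Kempton and Knudson, whose computation covers the orders $5\leq n\leq 9$.
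\end{abstract}

\ams{05C50, 05C81}

\keywords{Normalized Laplacian, Spectral gap, Nordhaus--Gaddum type inequalities, Random walks on graphs}

\section{Introduction}

Consider a connected simple graph $G$ of order $n$, with adjacency matrix $A$, degree matrix $D$ and Laplacian $L=D-A$. Its normalized Laplacian $D^{-1/2}LD^{-1/2}$ has eigenvalues
\[
0=\lambda_1(G)<\lambda_2(G)\leq\cdots\leq\lambda_n(G).
\]
The number $\lambda(G):=\lambda_2(G)$ is the ``spectral gap'' of $G$, and its reciprocal is the relaxation time of the random walk on $G$. For a disconnected graph we put $\lambda(G)=0$.

The smallest spectral gap of a connected graph of order $n$ is $(54+o(1))n^{-3}$ \cite{ACTT}. Faught, Kempton and Knudson \cite{FKK} asked how small the gaps of a graph and its complement can be simultaneously. For odd $n$, let $B_n$ be the join of one vertex with two disjoint cliques of order $\frac{n-1}{2}$.

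\paragraph{Conjecture (\cite{FKK}).} Every graph $G$ of order $n\geq5$ satisfies
\[
\max\{\lambda(G),\lambda(\bar G)\}\geq\frac{2}{n-1},
\]
and equality holds exactly when $n$ is odd and $G$ or $\bar G$ is isomorphic to $B_n$.

\medskip
They checked this by computer for $5\leq n\leq 9$ and proved the lower bound $2/n^2$. Kim and Madras \cite{KM} improved the bound to $\frac{3-\sqrt5}{8(n-1)}$ in general, and to $\frac1{n-1}$ for graphs of diameter $2$.

The complement of $B_n$ is disconnected. When both graphs are connected, it was conjectured in \cite{FKK} that the sum of the gaps is at least $2/\sqrt n$. Kim and Madras disproved this with graphs for which the sum is at most $16n^{-3/4}$, and they posed the following problem.

\paragraph{Problem (\cite{KM}).} Find the smallest $p$ for which there is $c_p>0$ such that
\[
\lambda(G)+\lambda(\bar G)\geq c_p\,n^{-p}
\]
whenever $G$ and $\bar G$ are connected graphs of order $n$.

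\medskip
Their results give $\frac34\leq p\leq1$, and to our knowledge none of these bounds has been improved since. The corresponding questions for the algebraic connectivity are settled \cite{EK,CGW,BP}. Dividing those bounds by the maximum degree, however, gives only about $1/n$ for the spectral gap.

In this paper we solve the problem, including the asymptotically best constant (Theorem~\ref{thm:sum}). If $G$ and $\bar G$ are connected, then
\[
\lambda(G)+\lambda(\bar G)\geq(2^{9/4}-o(1))\,n^{-3/4}.
\]
The main tool comes from the proof of the Laplacian spread conjecture by Einollahzadeh and Karkhaneei \cite{EK}. They bound $\sum_{i<j}(x_i-x_j)^2(y_i-y_j)^2$ from below by an identity, and from above by distributing the pairs between $G$ and $\bar G$. For unit vectors $x,y$ with zero sum, this gives
\[
x^TL(G)x+y^TL(\bar G)y\geq\frac{1}{\max_{i,j}\max\{(x_i-x_j)^2,(y_i-y_j)^2\}}.
\]
The inequality is strong when both vectors are spread over many vertices, and a small spectral gap forces such spreading. Indeed, an eigenvector of the random walk with gap $\lambda$ is comparable to its maximum on $\Omega(\lambda^{-1/3})$ vertices (Lemma~\ref{lem:level}). This yields the exponent $\frac34$. To obtain the constant, we apply the inequality to truncations of the eigenvectors.

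A refinement of the same argument gives our second result (Theorem~\ref{thm:max}).

\paragraph{Theorem.} The conjecture above, with its case of equality, holds for every $n\geq10$.

\medskip
The proof uses no computer. Together with the computation in \cite{FKK} for $5\leq n\leq9$, which we have not repeated, it settles the conjecture.

Section 2 fixes the notation and gives two basic inequalities. Section 3 contains the two theorems and their proofs.

\section{Preliminaries and notations}

All graphs are simple and have vertex set $\{1,\ldots,n\}$. We write $i\sim j$ for adjacency in $G$, $N(i)$ for the set of neighbors of $i$, and $d_i=|N(i)|$. An edge is ``dominating'' if every other vertex is adjacent to at least one of its ends. Two vertices at distance at least $3$ (possibly infinite) in $G$ form a dominating edge of $\bar G$, and then $\bar G$ is connected.

For $x\in\R^n$, let $\|x\|$ be the Euclidean norm, $\|x\|_1=\sum_i|x_i|$, and $x_+$ the entrywise positive part. Put
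\[
\E_G(x):=x^TLx=\sum_{\{i,j\}\in E(G)}(x_i-x_j)^2,\qquad
\var(x):=\min_{c\in\R}\sum_i(x_i-c)^2,
\]
and, for nonconstant $x$,
\[
\osc(x):=\max_ix_i-\min_ix_i,\qquad W(x):=\frac{\var(x)}{\osc(x)^2}.
\]
If $k$ entries of $x$ are at least $s$ and $l$ entries are at most $t$, where $t<s$, then
\begin{equation}\label{eq:two}
\var(x)\geq\frac{kl}{k+l}(s-t)^2.
\end{equation}
The same bound holds for $\min_c\sum_id_i(x_i-c)^2$ if $k$ and $l$ are replaced by the degree sums of the two sets. Separating the positive and negative entries of $x$ gives
\begin{equation}\label{eq:pos}
\sum_{i\neq j}(x_ix_j)_+=\frac12\|x\|_1^2+\frac12\Big(\sum_ix_i\Big)^2-\|x\|^2,
\end{equation}
where the sum on the left runs over ordered pairs.

Let $G$ be connected and $\lambda=\lambda(G)$. We recall from \cite{Chung} that
\begin{equation}\label{eq:rayleigh}
\lambda=\min_{x\text{ nonconstant}}\ \frac{\E_G(x)}{\min_c\sum_id_i(x_i-c)^2}.
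\end{equation}
A ``gap vector'' of $G$ is a nonzero $f\in\R^n$ with $Lf=\lambda Df$, that is,
\begin{equation}\label{eq:eig}
\sum_{j\sim i}(f_i-f_j)=\lambda d_if_i\qquad(1\leq i\leq n).
\end{equation}
Equivalently, the average of $f$ on $N(i)$ is $(1-\lambda)f_i$. We have $\sum_id_if_i=0$, so $f$ has entries of both signs.

The first lemma is the argument of \cite[Lemma 4 and Step 1 of Theorem 1]{EK}, with one more term retained.

\begin{lemma}[\cite{EK}]\label{lem:EK}
For every graph $G$ and all nonconstant $x,y\in\R^n$,
\[
\E_G(x)\osc(y)^2+\E_{\bar G}(y)\osc(x)^2\geq\var(x)\var(y).
\]
If $\sum_ix_i=\sum_iy_i=0$, then $n\sum_ix_i^2y_i^2$ may be added to the right hand side.
\end{lemma}

\begin{proof}
After subtracting constants, we may assume that both sums vanish. Each pair is an edge of $G$ or of $\bar G$, so the left hand side is at least
\[
\sum_{i<j}(x_i-x_j)^2(y_i-y_j)^2=\|x\|^2\|y\|^2+n\sum_ix_i^2y_i^2+2\Big(\sum_ix_iy_i\Big)^2.
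\]
The identity follows by expanding the products.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $f$ be a gap vector of a connected graph $G$, and let $\lambda=\lambda(G)$. If $x=f_+$, or if $x-f$ is constant, then
\[
\frac{1-\lambda}{\lambda}\,\E_G(x)\leq x^TAx\leq\sum_{i\neq j}(x_ix_j)_+.
\]
\end{lemma}

\begin{proof}
If $x-f$ is constant, then $\E_G(x)=\lambda f^TDf\leq\lambda x^TDx$, because $\sum_id_if_i=0$. If $x=f_+$, then $\E_G(x)\leq x^TLf=\lambda x^TDx$, as in the usual proof of Cheeger's inequality \cite{Chung}. In both cases, substituting $D=L+A$ gives the first inequality. The second is clear.
\end{proof}

\section{Main results}

\subsection{Sum of the spectral gaps of a graph and its complement}

\begin{theorem}\label{thm:sum}
For a graph $G$ of order $n$ such that $G$ and $\bar G$ are connected, let $\alpha$ be the larger and $\beta$ the smaller of $\lambda(G)$ and $\lambda(\bar G)$.
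\begin{itemize}
\item[(a)] For every $\eta>0$ there is $\delta>0$, depending only on $\eta$, such that $\alpha\leq\delta$ implies
\[
\alpha^3\beta\geq\frac{54-\eta}{n^3}.
\]
\item[(b)] As $n\to\infty$, the minima over all such graphs of order $n$ satisfy
\[
\min(\alpha+\beta)=(2^{9/4}+o(1))\,n^{-3/4},\qquad
\min\alpha=(54^{1/4}+o(1))\,n^{-3/4}.
\]
\end{itemize}
\end{theorem}

We need two lemmas on the level sets of gap vectors. The constant $\frac4{27}$ in the first one is that of the lollipop graph in the work of Brightwell and Winkler on hitting times \cite{BW}. Estimates along a shortest path are also used in \cite{ACTT}.

\begin{lemma}\label{lem:level}
Let $f$ be a gap vector of a connected graph $G$ with $\max_if_i=1$, and let $\lambda=\lambda(G)\leq\varepsilon\leq\frac14$. Let $k$ be the number of vertices with $f_i>\varepsilon$, and put $w_i=(f_i-2\varepsilon)_+$. Then
\[
\E_G(w)\leq\lambda k^2\qquad\text{and}\qquad(1-2\varepsilon)^2\leq\frac4{27}\lambda(k+12)^3.
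\]
\end{lemma}

\begin{proof}
Let $S=\{i:f_i>\varepsilon\}$, and let $e(S)$ be the number of edges inside $S$. Since $w^TLf=\lambda\sum_id_if_iw_i\leq\lambda\sum_id_iw_i$, we have
\[
\sum_{\{i,j\}\in E(G)}\big((w_i-w_j)(f_i-f_j)-\lambda(w_i+w_j)\big)\leq0.
\]
The term of an edge inside $S$ is at least $(w_i-w_j)^2-2\lambda$. For an edge with $j\notin S$ we have $w_j=0$, and its term is
\[
w_i(f_i-f_j-\lambda)\geq w_i(f_i-2\varepsilon)=(w_i-w_j)^2.
\]
Hence $\E_G(w)\leq2\lambda e(S)\leq\lambda k^2$.

Now take a shortest path from a vertex with $f_i=1$ to the complement of $S$, and let $\ell$ be its length. By the Cauchy--Schwarz inequality along the path, $\E_G(w)\geq(1-2\varepsilon)^2/\ell$. The path is induced and has $\ell$ vertices in $S$, and every other vertex has at most three neighbors on it. So
\[
2e(S)\leq(k-\ell)(k-\ell-1)+6(k-\ell)+2(\ell-1)\leq(k-\ell)^2+5k.
\]
Therefore
\[
(1-2\varepsilon)^2\leq\lambda\ell\big((k-\ell)^2+5k\big)\leq\lambda\Big(\frac4{27}k^3+5k^2\Big)\leq\frac4{27}\lambda(k+12)^3.\qedhere
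\]
\end{proof}

The next lemma shows that one of the two graphs has a gap vector which is spread much more widely than Lemma~\ref{lem:level} guarantees.

\begin{lemma}\label{lem:wide}
Let $G$ and $\bar G$ be connected, with gap vectors $f,g$ and spectral gaps $\lambda,\bar\lambda\leq\frac14$, respectively. Then
\[
W(f)\geq\frac{1}{200\sqrt{\lambda}}\qquad\text{or}\qquad W(g)\geq\frac{1}{200\sqrt{\bar\lambda}}.
\]
\end{lemma}

\begin{proof}
Let $k$ be the smaller of the sizes of the two sets
\[
\{i:f_i>\tfrac14\max_jf_j\},\qquad\{i:f_i<\tfrac14\min_jf_j\}.
\]
By \eqref{eq:two}, $W(f)\geq k/32$. After multiplying $f$ by a nonzero constant, we may assume that $k$ is the size of the first set and that $\max_jf_j=1$. The vector $x$ with $x_i=2(f_i-\frac12)_+$ has $\osc(x)=1$, and hence $\var(x)\geq\frac12$. Lemma~\ref{lem:level} with $\varepsilon=\frac14$ gives $\E_G(x)\leq4\lambda k^2$.

Define $\bar k$ and $y$ from $g$ in the same way. By Lemma~\ref{lem:EK},
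\[
4\lambda k^2+4\bar\lambda\,\bar k^2\geq\frac14.
\]
So $\lambda k^2\geq\frac1{32}$ or $\bar\lambda\,\bar k^2\geq\frac1{32}$. The claim follows since $32^{3/2}<200$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:sum}.}
Write $\lambda=\lambda(G)$ and $\bar\lambda=\lambda(\bar G)$, and let $f$ and $g$ be gap vectors of $G$ and $\bar G$.

\paragraph{Step 1 (proof of (a)).}
Fix $0<\varepsilon\leq\frac14$, and suppose that $\alpha\leq\delta$, where $\delta\leq\varepsilon$ is sufficiently small in terms of $\varepsilon$. By Lemma~\ref{lem:wide} and the symmetry between $G$ and $\bar G$, we may assume that
\[
\osc(f)=1,\qquad\var(f)\geq\frac1{200\sqrt\lambda}.
\]
Apply Lemma~\ref{lem:energy} and \eqref{eq:pos} to the translate $x$ of $f$ with zero sum. Since $\|x\|_1^2\leq n\|x\|^2$, we get
\begin{equation}\label{eq:Ef}
\E_G(f)\leq\frac{n\lambda}{2(1-\lambda)}\var(f).
\end{equation}

Multiply $g$ by a nonzero constant so that it has at most $n/2$ positive entries and $\max_ig_i=1$. Define
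\[
y_i=\min\{(g_i)_+/\varepsilon,\,1\},
\]
so that $\osc(y)=1$. Let $k$ be the number of vertices with $g_i>\varepsilon$. By Lemma~\ref{lem:level}, $k\geq(1-2\varepsilon)\big(27/(4\bar\lambda)\big)^{1/3}$ if $\delta$ is small enough. The vector $y$ has at least $k$ entries equal to $1$ and at least $n/2$ entries equal to $0$. So by \eqref{eq:two},
\begin{equation}\label{eq:vary}
\frac1{\var(y)}\leq\frac1k+\frac2n\leq\frac{2}{1-2\varepsilon}\Big(\frac{\bar\lambda}{54}\Big)^{1/3}+\frac2n.
\end{equation}
Both $y$ and $g_+$ are supported on at most $n/2$ vertices, and $y\geq g_+$. Hence
\[
\|g_+\|_1^2\leq\frac n2\|y\|^2,\qquad \var(y)=\|y\|^2-\frac1n\|y\|_1^2\geq\frac12\|y\|^2.
\]
Together with Lemma~\ref{lem:energy} and $\bar\lambda\leq\frac12$, this gives
\begin{equation}\label{eq:Ey}
\E_{\bar G}(y)\leq\varepsilon^{-2}\E_{\bar G}(g_+)\leq2\varepsilon^{-2}\bar\lambda\,\|g_+\|_1^2\leq2\varepsilon^{-2}n\bar\lambda\var(y).
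\end{equation}

Now apply Lemma~\ref{lem:EK} to $f$ and $y$, and divide by $\var(f)\var(y)$. By \eqref{eq:Ef}, \eqref{eq:vary} and \eqref{eq:Ey},
\[
1\leq\frac{\lambda}{1-\lambda}+\frac{54^{-1/3}\,n\lambda\bar\lambda^{1/3}}{(1-\lambda)(1-2\varepsilon)}+400\,\varepsilon^{-2}n\bar\lambda\lambda^{1/2}.
\]
Whichever of the two gaps is larger, we have $\lambda\bar\lambda^{1/3}\leq\alpha\beta^{1/3}$ and $\bar\lambda\lambda^{1/2}\leq\alpha\beta^{1/2}$. Therefore
\[
1-\frac{\delta}{1-\delta}\leq n\alpha\beta^{1/3}\left(\frac{54^{-1/3}}{(1-\delta)(1-2\varepsilon)}+400\,\varepsilon^{-2}\delta^{1/6}\right).
\]
Choosing first $\varepsilon$ and then $\delta$ small enough proves (a).

\paragraph{Step 2 (the lower bounds in (b)).}
Fix $0<\eta<54$ and take $\delta$ as in (a). If $\alpha>\delta$, both lower bounds are trivial for large $n$. Otherwise, (a) and the inequality of arithmetic and geometric means give
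\[
\alpha\geq(\alpha^3\beta)^{1/4}\geq(54-\eta)^{1/4}n^{-3/4}
\]
and
\[
\alpha+\beta\geq4\Big(\frac{\alpha^3\beta}{27}\Big)^{1/4}\geq4\Big(2-\frac\eta{27}\Big)^{1/4}n^{-3/4}.
\]
Since $\eta$ is arbitrary, the lower bounds follow.

\paragraph{Step 3 (the upper bounds in (b)).}
The order $n^{-3/4}$ was first attained in \cite{KM}; here we need the constants too. Let $r=r(n)$ be an integer with $r\to\infty$ and $r=o(n)$. Take a clique of order $2r$ and a disjoint complete bipartite graph of order $n-3r$ whose sides differ in size by at most one. Join a vertex of the clique to a vertex of the bipartite graph by a path with $r$ new inner vertices, and call the resulting graph $H$. It is connected and has diameter at least $3$, so $\bar H$ is also connected.

Consider the vector which is $1$ on the clique, $0$ on the bipartite graph, and linear along the path. Its energy in $H$ is $\frac1{r+1}$. The clique has degree sum $(4+o(1))r^2$, and the bipartite graph has degree sum $(\frac12+o(1))n^2$. By \eqref{eq:rayleigh} and the weighted form of \eqref{eq:two},
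\[
\lambda(H)\leq\frac{1+o(1)}{4r^3}.
\]
In $\bar H$, the two sides of the bipartite graph are cliques with no edge between them, and each has degree sum $(\frac14+o(1))n^2$. The vector which is $1$ on one side, $-1$ on the other and $0$ elsewhere has energy at most $3rn$ in $\bar H$. In the same way, we get
\[
\lambda(\bar H)\leq(1+o(1))\frac{6r}{n}.
\]
For $r=\lfloor(n/8)^{1/4}\rfloor$, the sum of the two bounds is $(2^{9/4}+o(1))n^{-3/4}$. For $r=\lfloor(n/24)^{1/4}\rfloor$, each of them is $(54^{1/4}+o(1))n^{-3/4}$. \qed

\subsection{Maximum of the spectral gaps of a graph and its complement}

We now drop the assumption that both graphs are connected.

\begin{theorem}\label{thm:max}
Every graph $G$ of order $n\geq10$ satisfies
\[
\max\{\lambda(G),\lambda(\bar G)\}\geq\frac2{n-1}.
\]
Equality holds if and only if $n$ is odd and $G$ or $\bar G$ is isomorphic to $B_n$.
\end{theorem}

In this subsection, a gap vector $f$ is scaled so that $\osc(f)=1$, and we choose vertices $a$ and $b$ with
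\[
f_a=\max_if_i=:M,\qquad f_b=\min_if_i=:-m.
\]
Thus $M,m>0$ and $M+m=1$. Note that $\lambda\leq\frac2{n-1}$ is equivalent to $\frac{1-\lambda}\lambda\geq\frac{n-3}2$.

We first treat graphs of small diameter. As in \cite[Lemma 5]{EK}, the argument starts from the eigenvalue equations at $a$ and $b$.

\begin{lemma}\label{lem:diam}
If $G$ has order $n\geq4$ and diameter at most $2$, then $\lambda(G)\geq\frac2{n-1}$, with equality if and only if $n$ is odd and $G$ is isomorphic to $B_n$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=\lambda(G)\leq\frac2{n-1}$. By \eqref{eq:eig},
\begin{equation}\label{eq:ab}
\sum_{j\sim a}(M-f_j)=\lambda d_aM,\qquad\sum_{j\sim b}(f_j+m)=\lambda d_bm,
\end{equation}
and all the terms are nonnegative. Add these two equations. On the left, each common neighbor of $a$ and $b$ contributes $1$, and an edge $ab$ contributes $2$. The right hand side is at most $2$, with equality only if $d_a=d_b=n-1$; but in that case the left hand side equals $n$. So the sum is less than $2$. Hence $a$ and $b$ are nonadjacent and have exactly one common neighbor $z$, and
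\begin{equation}\label{eq:common}
d_a+d_b\leq n-1,\qquad d_aM+d_bm\geq\frac1\lambda\geq\frac{n-1}2.
\end{equation}

Replacing $f$ by $-f$ if necessary, assume that $f_z\leq0$. Then \eqref{eq:ab} gives $\lambda d_a\geq1$, so $d_a\geq\frac{n-1}2\geq d_b$. Let $P=\{i:f_i>0\}$, and let $Q$ be its complement. Since $\lambda d_b\leq1$, all neighbors of $b$ lie in $Q$. As the diameter is at most $2$, every vertex of $P$ therefore has a neighbor in $Q$. Since $\lambda d_a<2$, the only neighbor of $a$ in $Q$ is $z$, and so $|P|\geq d_a$.

Suppose that $d_a\geq n/2$, so that $|Q|\leq n/2$. Put
\[
s=\sum_{i\in P}f_i,\qquad F=\sum_{i\in P,\ j\in Q,\ i\sim j}(f_i-f_j)\geq s.
\]
Summing the equation $\frac{1-\lambda}\lambda(Lf)_j=(Af)_j$ over $j\in Q$ gives
\[
\frac{1-\lambda}\lambda F=-\sum_{j\in Q}\sum_{i\sim j}f_i\leq|Q|(|Q|-1)m-s.
\]
Hence $s/\lambda\leq\frac{n^2-2n}4m$. On the other hand, $s\geq M+\sum_{j\sim a}f_j=M+(1-\lambda)d_aM$, so
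\[
\frac s\lambda\geq\Big(\frac{n-1}2+\frac{n-3}2\cdot\frac n2\Big)M=\frac{n^2-n-2}4M.
\]
It follows that $M<m$. But then
\[
d_aM+d_bm\leq\frac{n-1}2+\Big(d_a-\frac{n-1}2\Big)(M-m)<\frac{n-1}2,
\]
contrary to \eqref{eq:common}.

So $d_a=\frac{n-1}2$, and \eqref{eq:common} forces $d_b=\frac{n-1}2$ and $\lambda=\frac2{n-1}$. By \eqref{eq:ab}, $f_z=0$, the other neighbors of $a$ have value $M$, and the other neighbors of $b$ have value $-m$. Together with $a$ and $b$, these are all the vertices, and $|P|=\frac{n-1}2$. A vertex $i\in P$ is not adjacent to $b$, so $\lambda d_i<2$, and by \eqref{eq:eig} it has exactly one neighbor outside $P$. Hence $d_i\leq\frac{n-1}2$. Now \eqref{eq:eig} shows that $d_i=\frac{n-1}2$ and that this neighbor is $z$. The same argument applies to the negative vertices, so $G$ is isomorphic to $B_n$.

Conversely, the vector which is $1$ and $-1$ on the two cliques of $B_n$, and $0$ at the remaining vertex, shows that $\lambda(B_n)\leq\frac2{n-1}$.
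\end{proof}

\begin{lemma}\label{lem:small}
Let $n\geq10$. If $G$ has two vertices $a,b$ of degree at most $2$ whose distance is at least $3$, then $\lambda(\bar G)>\frac2{n-1}$.
\end{lemma}

\begin{proof}
The graph $\bar G$ is connected. Suppose that $\lambda(\bar G)\leq\frac2{n-1}$, and let $y$ be the translate with zero sum of a gap vector of $\bar G$. The neighborhoods $N(a)$ and $N(b)$ in $G$ are disjoint, and their union $Z$ has at most $4$ elements. We have $\sum_j(y_j-y_a)^2=\|y\|^2+ny_a^2$, and likewise for $b$. Counting only the edges of $\bar G$ at $a$ and $b$, we get
\begin{align*}
\E_{\bar G}(y)&\geq2\|y\|^2+n(y_a^2+y_b^2)-(y_a-y_b)^2\\
&\qquad-\sum_{j\in N(a)}(y_j-y_a)^2-\sum_{j\in N(b)}(y_j-y_b)^2\\
&\geq2\|y\|^2+(n-10)(y_a^2+y_b^2)-\frac43\sum_{j\in Z}y_j^2.
\end{align*}
Here we used $(y_a-y_b)^2\leq2y_a^2+2y_b^2$ and $(s-t)^2\leq\frac43s^2+4t^2$. By Lemma~\ref{lem:energy} and \eqref{eq:pos},
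\[
\frac12\|y\|_1^2\geq\frac{n-3}2\E_{\bar G}(y)+\|y\|^2\geq(n-2)\sum_{j\notin Z}y_j^2+\frac n3\sum_{j\in Z}y_j^2=:T.
\]
But the Cauchy--Schwarz inequality gives
\[
\|y\|_1^2\leq\Big(\frac{n-|Z|}{n-2}+\frac{3|Z|}n\Big)T\leq\Big(\frac{n-4}{n-2}+\frac{12}n\Big)T<\Big(1+\frac{10}n\Big)T\leq2T,
\]
a contradiction.
\end{proof}

The next lemma takes the place of Lemma~\ref{lem:level} when $n$ is not large.

\begin{lemma}\label{lem:W}
Let $n\geq10$. Suppose that $G$ has a dominating edge $uv$, has no vertex of degree $n-1$, and satisfies $\lambda=\lambda(G)\leq\frac2{n-1}$. If $f$ is a gap vector with $d_b\geq3$, then $W(f)\geq\frac{17}{14}$.
\end{lemma}

\begin{proof}
Let $p_1\geq p_2\geq\cdots$ be the entries of $f$, and let $q_1\geq q_2\geq\cdots$ be those of $-f$. So $p_1=M$ and $q_1=m$. Let $(h_i)$ and $(h_j')$ be two lists of positive weights with the same sum, and with at most $n$ terms altogether. By the Cauchy--Schwarz inequality,
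\begin{equation}\label{eq:test}
W(f)=\var(f)\geq\frac{\Sigma^2}{\sum_ih_i^2+\sum_j(h_j')^2},\qquad\text{where }\ \Sigma=\sum_ih_ip_i+\sum_jh_j'q_j.
\end{equation}
We bound the extreme entries in five cases, and then choose the weights. Since $1-\lambda\geq\frac79$ and $d_b\geq3$, equation \eqref{eq:eig} at $b$ gives in every case
\[
q_2+q_3+q_4\geq\tfrac73m.
\]

\emph{Case 1: $p_2+p_3\geq\frac{14}9M$.} By \eqref{eq:eig} at $a$, this holds whenever $d_a\geq2$.

In the remaining cases we assume that Case 1 fails, so $d_a=1$. Then $a\notin\{u,v\}$, since otherwise its neighbor would have degree $n-1$. Say $a\sim u$. Then $p_2\geq f_u\geq\frac79M$. Let $U=N(u)\setminus\{a,v\}$. The average of $f$ on $N(u)$ is at least $\frac{49}{81}M$, so
\begin{equation}\label{eq:U}
\sum_{j\in U}f_j\geq\tfrac{49}{81}M|U|+\tfrac{17}{81}M-f_v.
\end{equation}

\emph{Case 2: $f_v\leq0$.} By \eqref{eq:U}, $U$ is nonempty. If $|U|=1$, then $p_2+p_3\geq(\frac79+\frac{66}{81})M$, and we are in Case 1. So $|U|\geq2$, and \eqref{eq:U} gives
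\[
p_2+p_3+p_4\geq\big(\tfrac79+\tfrac{98}{81}\big)M.
\]

From now on let $f_v>0$. Then $b\notin\{u,v\}$, and $b$ has a neighbor $z\in\{u,v\}$, with $f_z>0$. Equation \eqref{eq:eig} at $b$ gives $m+f_z\leq\lambda d_bm\leq2m$. Hence $d_b\geq5$ and $f_z\leq m$. The set $(N(b)\setminus\{z\})\cup\{b\}$ has $d_b$ elements, and the average of $-f$ on it is
\begin{equation}\label{eq:B}
(1-\lambda)m+\frac{m+f_z}{d_b}\geq m-\frac{m-f_z}{n-1}\geq\frac89m+\frac19f_z.
\end{equation}

\emph{Case 3: $0<f_v<\frac{17}{81}M$.} By \eqref{eq:U}, $U$ is nonempty and $p_3\geq\frac{49}{81}M$. By \eqref{eq:B}, $q_1+\cdots+q_5\geq\frac{40}9m$.

\emph{Case 4: $f_v\geq\frac{17}{81}M$ and $d_b=5$.} Here $f_z\geq\frac{17}{81}M$, and the left hand side of \eqref{eq:B} gives $q_1+\cdots+q_5\geq\frac{44}9m+\frac{17}{81}M$.

\emph{Case 5: $f_v\geq\frac{17}{81}M$ and $d_b\geq6$.} Here $p_3$ and $f_z$ are at least $\frac{17}{81}M$, and \eqref{eq:B} gives $q_1+\cdots+q_6\geq\frac{16}3m+\frac{34}{243}M$.

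The table lists the weights, the resulting lower bound for $\Sigma$, and the bound that follows from \eqref{eq:test} and $M+m=1$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
\text{Case}&h&h'&\Sigma\text{ is at least}&W(f)\text{ is at least}\\\hline
1&(3,3,3)&(3,2,2,2)&\frac{23}3M+\frac{23}3m&(\frac{23}3)^2/48\\
2&(5,3,2,2)&(3,3,3,3)&\frac{790}{81}M+10m&(\frac{39}4)^2/78\\
3&(6,5,4)&(3,3,3,3,3)&\frac{997}{81}M+\frac{40}3m&(\frac{49}4)^2/122\\
4&(3,2)&(1,1,1,1,1)&\frac{386}{81}M+\frac{44}9m&(\frac{19}4)^2/18\\
5&(10,7,1)&(3,3,3,3,3,3)&\frac{434}{27}M+16m&16^2/204
\end{array}
\]
The smallest entry of the last column is the second one, which equals $\frac{39}{32}>\frac{17}{14}$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:max}.}
By Lemma~\ref{lem:diam}, and since $\bar{B_n}$ is disconnected, $B_n$ and its complement give equality. Now suppose that $\lambda(G)$ and $\lambda(\bar G)$ are both at most $\frac2{n-1}$. If one of the two graphs has diameter at most $2$, then it is $B_n$ by Lemma~\ref{lem:diam}, and we are done. So assume that each of them has two vertices at distance at least $3$. Then each has a dominating edge, is connected, and has no vertex of degree $n-1$. We derive a contradiction.

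\paragraph{Step 1 (a lower bound for the energies).}
Let $f$ and $g$ be gap vectors of $G$ and $\bar G$. Suppose that $d_a,d_b\leq2$. Then $\lambda(G)d_a<1$ and $\lambda(G)d_b<1$, so by \eqref{eq:eig} all neighbors of $a$ are positive and all neighbors of $b$ are negative. Thus $a$ and $b$ are at distance at least $3$, which Lemma~\ref{lem:small} excludes. So Lemma~\ref{lem:W} applies to $f$ or to $-f$, and $W(f)\geq\frac{17}{14}$. By symmetry, $W(g)\geq\frac{17}{14}$.

Translate and scale $f$ and $g$ to obtain unit vectors $x$ and $y$ with zero sum. Then $\osc(x)^2$ and $\osc(y)^2$ are at most $\frac{14}{17}$. Put
\[
\kappa=\sum_i|x_iy_i|,\qquad\Pi=n\sum_ix_i^2y_i^2\geq\kappa^2.
\]
By Lemma~\ref{lem:EK},
\begin{equation}\label{eq:lower}
\E_G(x)+\E_{\bar G}(y)\geq\frac{17}{14}(1+\Pi).
\end{equation}

\paragraph{Step 2 (an upper bound for the energies).}
Lemma~\ref{lem:energy}, applied to both graphs, gives
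\[
\frac{n-3}2\big(\E_G(x)+\E_{\bar G}(y)\big)\leq\sum_{i\neq j}\max\{x_ix_j,\,y_iy_j\}.
\]
For $i\neq j$, both products lie in $[-\frac12,\frac12]$. For $s,t$ in this interval,
\[
\max\{s,t\}\leq s_++t_+-2(st)_+.
\]
Indeed, this is an equality if $st\leq0$, and otherwise it says that $2st\leq\min\{|s|,|t|\}$. Applying \eqref{eq:pos} to $x$, to $y$ and to the vector $(x_iy_i)_i$, we obtain
\[
(n-3)\big(\E_G(x)+\E_{\bar G}(y)\big)\leq\|x\|_1^2+\|y\|_1^2-4-2\kappa^2+\frac4n\Pi.
\]
The Gram matrix of the unit vectors $(|x_i|)_i$ and $(|y_i|)_i$ has largest eigenvalue $1+\kappa$. So the $2\times n$ matrix with these two rows has operator norm $\sqrt{1+\kappa}$. Applying it to $(1,\ldots,1)$ gives $\|x\|_1^2+\|y\|_1^2\leq n(1+\kappa)$. Hence
\begin{equation}\label{eq:upper}
(n-3)\big(\E_G(x)+\E_{\bar G}(y)\big)\leq n(1+\kappa)-4-2\kappa^2+\frac4n\Pi.
\end{equation}

\paragraph{Step 3 (comparison).}
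By \eqref{eq:lower} and \eqref{eq:upper},
\[
\Big(17n-51-\frac{56}n\Big)\Pi+28\kappa^2-14n\kappa+3n+5\leq0.
\]
Since $\frac{56}n<6$ and $\Pi\geq\kappa^2$, it follows that
\[
(17n-29)\kappa^2-14n\kappa+3n+5\leq0.
\]
This quadratic in $\kappa$ has a positive leading coefficient, and its discriminant $4(145+2n-2n^2)$ is negative for $n\geq10$. This is the desired contradiction. \qed

\paragraph{Remark.} For $5\leq n\leq9$, Lemma~\ref{lem:diam} proves the conjecture unless $G$ and $\bar G$ both have diameter $3$. The finitely many remaining graphs are covered by the exhaustive computation reported in \cite[Section 3]{FKK}. It found that, for each of these orders, $\max\{\lambda(G),\lambda(\bar G)\}$ is minimized only when $G$ or $\bar G$ is the join of one vertex with two disjoint cliques whose orders differ by at most one, and such a join has diameter $2$. The restriction $n\geq5$ is necessary, because the path $P_4$ is self-complementary and $\lambda(P_4)=\frac12<\frac23$.

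\end{document}
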